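\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,thmtools,thm-restate,enumitem,hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[sibling=theorem,name=Lemma]{lemma}

\newcommand{\ISR}{\textnormal{ISR}}
\newcommand{\VCR}{\textnormal{VCR}}
\newcommand{\kTJ}{k\text{-}\mathsf{TJ}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\XL}{\mathsf{XL}}
\newcommand{\paraNP}{\mathsf{para}\text{-}\mathsf{NP}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp Thresholds for Reachability of Independent Sets\\ and Vertex Covers Under $k$-Token Jumping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \textsc{Independent Set Reconfiguration} (\ISR) under $k$-Token Jumping, one independent set of size $t$ must be turned into another by steps that each move at most $k$ tokens. Every step thus keeps at least $\mu=t-k$ tokens in place. Hirahara, Ohsaka, Suga, Suzuki, Tamura, and Zhou proved that on graphs of maximum degree $3$ the problem is $\NP$-hard for constant $\mu\ge1$, is in $\NP$ for $\mu=O(\log t)$, and is $\PSPACE$-complete for $\mu\ge(1-\eps_0)t$, where $\eps_0>0$ is an unspecified constant.

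We locate the transition for every maximum degree $\Delta\ge3$. The problem is $\NP$-complete for $1\le\mu\le\frac{2t}{\Delta+2}+O(\sqrt t)$ and $\PSPACE$-complete for $\frac{2t}{\Delta+2}+t^{2/3+\eps}\le\mu<t$. For $\Delta\in\{3,4\}$ both statements hold on planar graphs, which answers the first open question of Hirahara et al. Their second question, whether the case $\mu=O(\log t)$ is in $\NP$ on all graphs, has a negative answer unless $\XL\subseteq\paraNP$. For \textsc{Vertex Cover Reconfiguration}, we show that the transition occurs at $\mu=t/2$, both on general graphs and on planar graphs of maximum degree $3$.
\end{abstract}

\section{Introduction}\label{sec:intro}
A reconfiguration problem asks whether two solutions of a combinatorial problem are connected by small modifications that preserve feasibility. For independent sets, a solution is pictured as a placement of tokens, and the classical rules move one token per step~\cite{HD05,KMM12}. The resulting problems are $\PSPACE$-complete, and shortest transformations can be exponentially long.

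If all tokens may move at once, the question is trivial. Rules that move up to $k$ tokens~\cite{BJM18,SSTZ25} interpolate between these extremes. We determine the fraction of the tokens that must be allowed to move before transformations of polynomial length suffice.

\subsection{Our problems}
Graphs are simple and undirected, and ``maximum degree $\Delta$'' means maximum degree at most $\Delta$. Two vertex sets $A,B$ of equal size are \emph{adjacent} under \emph{$k$-Token Jumping} ($\kTJ$) if $|A\setminus B|\le k$. A \emph{reconfiguration sequence} is a sequence of solutions in which consecutive members are adjacent.

\begin{description}[leftmargin=1em,nosep,topsep=0.7em]
\item[Problem] \textsc{Independent Set Reconfiguration} (\ISR) under $\kTJ$
\item[Input] A graph $G$ and independent sets $I,J$ of the same size $t$.
\item[Output] Is there a reconfiguration sequence of independent sets from $I$ to $J$?
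\end{description}

\textsc{Vertex Cover Reconfiguration} (\VCR) is defined in the same way with vertex covers of size $t$. Following~\cite{HOSSTZ25}, we call $\mu=t-k$ the \emph{guaranteed value}.

Throughout, $k=k(t)$ is an arbitrary function that is computable in time polynomial in $t$ and satisfies $1\le k(t)\le t-1$. This condition, and every inequality between $\mu$ and $t$ in our theorems, is required only for sufficiently large $t$.

\paragraph{Related work.}
Suga, Suzuki, Tamura, and Zhou~\cite{SSTZ25} proved that \ISR\ is $\NP$-complete for every constant $\mu\ge1$. The work closest to ours is that of Hirahara, Ohsaka, Suga, Suzuki, Tamura, and Zhou~\cite{HOSSTZ25}, who established the following.
\begin{itemize}[nosep,topsep=0.4em]
\item For constant $\mu\ge1$, \ISR\ is $\NP$-hard on graphs of maximum degree $3$ and on planar graphs of maximum degree $4$.
\item For $\mu=O(\log t)$, \ISR\ is in $\NP$ on $n$-vertex graphs of bounded chromatic number and maximum degree $o(n/\log n)$.
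\item For some $\eps_0>0$ and $k\le\eps_0t$, \ISR\ and \VCR\ are $\PSPACE$-complete on graphs of maximum degree $3$. For constant $k$ this also holds on planar graphs of maximum degree $3$.
\item \VCR\ is solvable in polynomial time for constant $\mu$.
\end{itemize}
They asked whether the first result extends to planar graphs of maximum degree $3$, and whether the second extends to all graphs.

A sharp boundary between $\NP$ and $\PSPACE$ was recently found by Hirahara and Ohsaka~\cite{HO26} for a different problem, the approximation of $q$-CSP reconfiguration. Hoang, Ohsaka, Saito, and Tamura~\cite{HOST26} study the approximate version of \ISR, in which intermediate sets may be smaller than the given ones.

\subsection{Our Contribution}
Table~\ref{tab:results} summarizes the classification.

\begin{table}[t]
\centering
\caption{Our results in terms of the solution size $t$ and $\mu=t-k$. The maximum degree $\Delta$, the number of colors $\chi$, and $\eps>0$ are constants.}\label{tab:results}
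\smallskip
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
\hline
& graph class & $\NP$-complete & $\PSPACE$-complete\\\hline
\ISR & maximum degree $\Delta\ge3$ & $1\le\mu\le\frac{2t}{\Delta+2}+O(\sqrt t)$ & $\mu\ge\frac{2t}{\Delta+2}+t^{2/3+\eps}$\\
& planar, $\Delta=3$ & $1\le\mu\le\frac{2t}{5}+O(\sqrt t)$ & $\mu\ge\frac{2t}{5}+t^{2/3+\eps}$\\
& planar, $\Delta=4$ & $1\le\mu\le\frac{t}{3}+O(\sqrt t)$ & $\mu\ge\frac{t}{3}+t^{2/3+\eps}$\\
& $\chi$-colorable, $\chi\ge3$ & $1\le\mu\le\frac{3t}{4\chi}$ & $\mu\ge\frac{t}{\chi}+t^{2/3+\eps}$\\\hline
\VCR & general, or planar with $\Delta=3$ & $t^{\eps}\le\mu\le\frac t2$ & $\mu\ge\frac t2+t^{2/3+\eps}$\\\hline
\end{tabular}
\end{table}

\paragraph*{The results for bounded degree}
We first answer the question on planar graphs, for all values of $\mu$ at once.

\begin{restatable}{theorem}{thmHard}\label{thm:hard}
For every $k$, \ISR\ under $\kTJ$ is $\NP$-hard on planar graphs of maximum degree $3$.
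\end{restatable}

The reduction of~\cite{HOSSTZ25} starts from formulas satisfied by both constant assignments, and its vertices of degree $4$ come from removing crossings. We show that this satisfiability problem, with clauses of size at most three, is already hard for planar formulas.

The next two theorems are our main result. Unless $\NP=\PSPACE$, the constant $2/(\Delta+2)$ is optimal in both.

\begin{restatable}{theorem}{thmNP}\label{thm:np}
Fix $\Delta\ge3$ and $C\ge1$. If $\mu\le\frac{2t}{\Delta+2}+C\sqrt t$, then \ISR\ under $\kTJ$ is in $\NP$ on graphs of maximum degree $\Delta$.
\end{restatable}

\begin{restatable}{theorem}{thmPSPACE}\label{thm:pspace}
Fix $\Delta\ge3$ and $\eps>0$. If $\mu\ge\frac{2t}{\Delta+2}+t^{2/3+\eps}$, then \ISR\ under $\kTJ$ is $\PSPACE$-complete on graphs of maximum degree $\Delta$. The graphs can be required to be planar if $\Delta\le4$, and $(\Delta/2+1)$-colorable if $\Delta$ is even.
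\end{restatable}

The constant arises as follows. If two independent sets are far apart in the solution space, then they share fewer than $\mu$ vertices and are joined by more than $2(t-\mu)$ edges. A positive semidefinite form shows that only few sets can be pairwise related in this way when $\Delta\mu\le2(t-\mu)$.

For hardness, we store two consecutive configurations of a machine in an error-correcting code. This idea comes from probabilistically checkable reconfiguration proofs~\cite{GKMRW,HO24}, although we need no PCP theorem. The new ingredient is a gadget for one code symbol that meets the above bound with equality. For $\Delta=3$ it is a segment of a generalized Petersen graph.

\paragraph*{The results for unbounded degree}
For bounded chromatic number, we remove the degree hypothesis of~\cite{HOSSTZ25} and raise the bound on $\mu$ from logarithmic to linear.

\begin{restatable}{theorem}{thmChi}\label{thm:chi}
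Fix $\chi\ge1$. If $\mu\le\frac{3t}{4\chi}$, then \ISR\ under $\kTJ$ is in $\NP$ on $\chi$-colorable graphs.
\end{restatable}

Some restriction on the graph is necessary under a complexity assumption. Recall that $\XL$ consists of the parameterized problems solvable in space $f(d)\log n$, and $\paraNP$ of those solvable in nondeterministic time $f(d)n^{O(1)}$, where $d$ is the parameter and $f$ is computable. The inclusion $\XL\subseteq\paraNP$ would make the absence of a $d$-clique certifiable in time $f(d)n^{O(1)}$. By the standard reduction, non-$3$-colorability would then be certifiable in time $O(2^{\eps n})$ for every $\eps>0$.

\begin{restatable}{theorem}{thmGeneral}\label{thm:general}
Suppose that $\min\{\mu(t),k(t)\}$ is unbounded, as it is for $\mu=\lfloor\log t\rfloor$. Then \ISR\ under $\kTJ$ on general graphs is not in $\NP$ unless $\XL\subseteq\paraNP$.
\end{restatable}

\paragraph*{The results for vertex covers}
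For \VCR\ the threshold does not depend on the degree.

\begin{restatable}{theorem}{thmVCR}\label{thm:vcr}
Fix $\eps>0$. \VCR\ under $\kTJ$ is
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item in $\NP$ on general graphs if $\mu\le t/2$;
\item $\NP$-hard on planar graphs of maximum degree $3$ if $\mu\ge t^{\eps}$;
\item $\PSPACE$-complete on planar graphs of maximum degree $3$ if $\mu\ge t/2+t^{2/3+\eps}$.
\end{enumerate}
\end{restatable}

\paragraph{Outline.}
Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:small} contains the results concerning $\NP$, and Section~\ref{sec:large} proves $\PSPACE$-completeness. Section~\ref{sec:conclusion} lists the cases that remain open.

\section{Preliminaries}\label{sec:prelim}
Let $[m]=\{1,\dots,m\}$. We write $\alpha(G)$ and $\beta(G)$ for the independence number and the vertex cover number. Both of our problems lie in $\PSPACE$ by Savitch's theorem. Instances with bounded $t$ are solvable by enumeration, so we always assume that $t$ is large.

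\paragraph{Distances.}
The \emph{distance} between two solutions is the length of a shortest reconfiguration sequence between them, or $\infty$ if there is none. To prove membership in $\NP$ it suffices to bound all finite distances by a polynomial.

\begin{lemma}\label{lem:packing}
Suppose that in some graph every set of nodes at pairwise distance more than $D$ has at most $m$ members. Then every shortest path has length less than $m(D+1)$.
\end{lemma}
\begin{proof}
Otherwise, the nodes at positions $0,D+1,\dots,m(D+1)$ of the path violate the assumption.
\end{proof}

\paragraph{Padding.}
Call $(G,I,J)$ \emph{tight} if $I$ and $J$ are maximum independent sets. Their complements form an instance of \VCR\ that has the same answer for the same number $k$. Adding a component with a unique maximum independent set does not change this answer. An isolated vertex raises $\alpha$ by one, and a three-vertex path raises $\beta$ by one. A reduction may therefore choose a polynomially bounded $t$, compute $k=k(t)$, and build any tight instance for this $k$ with $\alpha(G)\le t$ (for \ISR) or $\beta(G)\le t$ (for \VCR).

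\paragraph{From formulas to graphs.}
A \emph{formula} is a CNF formula with at most three literals per clause. It is \emph{planar} if its variable--clause incidence graph is planar. We use the following standard graph $G(\psi)$, as in~\cite{HOSSTZ25}.

Each variable $x$ of $\psi$ becomes an even cycle whose vertices are alternately \emph{true} and \emph{false}. The cycle is divided into pairs of consecutive vertices, and each occurrence of $x$ receives its own pair. Unused pairs are allowed. Each clause becomes a clique with one vertex per literal. A literal $x$ is joined to the false vertex of its pair, and a literal $\overline x$ to the true vertex.

This graph has maximum degree $3$. It is planar if $\psi$ is planar and the pairs are assigned in the cyclic order of the embedding. An independent set contains at most half of each cycle and at most one vertex of each clique. Consequently, if $\psi$ is satisfiable, a maximum independent set of $G(\psi)$ is precisely a satisfying assignment together with a choice of one true literal in each clause.

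\paragraph{Nondeterministic Constraint Logic.}
An \emph{NCL machine} is a planar cubic graph with edge weights in which the three weights at each vertex are $1,1,2$ (an \textsc{and} vertex) or $2,2,2$ (an \textsc{or} vertex). A \emph{configuration} is an orientation in which every vertex has incoming weight at least $2$. The problem NCL asks whether two given configurations are connected through configurations by reversing one edge at a time. It is $\PSPACE$-complete~\cite{HD05,Z15}.

The next construction is that of~\cite[Theorem~7]{HOSSTZ25}. We repeat it because we need it for non-constant $k$.

\begin{lemma}\label{lem:smallk}
Given $k\ge1$ and an NCL instance with $N$ edges, one can construct in time polynomial in $kN$ an equivalent tight instance of \ISR\ under $\kTJ$ with at most $4kN$ vertices. Its graph is planar, is $3$-colorable, and has maximum degree $3$.
\end{lemma}
\begin{proof}
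Replace each edge $uv$ by a cycle of length $2k$, or by a single edge if $k=1$. Two adjacent vertices of this gadget are its \emph{connectors} for $u$ and $v$. Replace an \textsc{or} vertex by a triangle matched to its three connectors. Replace an \textsc{and} vertex by a two-vertex clique, one vertex adjacent to the connector of weight $2$ and the other to both connectors of weight $1$. The graph is planar, has maximum degree $3$, and contains no $K_4$, so it is $3$-colorable by Brooks' theorem.

Read an occupied connector for $u$ as an edge pointing away from $u$. The clique of $u$ can hold a token exactly when the constraint at $u$ holds. Thus a maximum independent set is a configuration together with a choice of an available vertex in each clique. These choices can be changed one token at a time.

Reversing an edge moves $k$ tokens, so a step reverses at most one edge. Conversely, suppose that two configurations differ in one edge. At each endpoint, a vertex available when the edge points outward is also available when it points inward. After the clique tokens are placed on such vertices, the reversal takes one step.
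\end{proof}

\section{When the Guaranteed Value Is Small}\label{sec:small}
\subsection{ISR}
\subsubsection{NP-hardness}
\thmHard*

We use the terminology of~\cite{HOSSTZ25}. A formula is \emph{sandwiched} if every clause has a positive and a negative literal. An assignment is \emph{mixed} if it is not constant.

\begin{lemma}\label{lem:mixed}
It is $\NP$-hard to decide whether a planar sandwiched formula has a mixed satisfying assignment.
\end{lemma}
\begin{proof}
De Berg and Khosravi~\cite{BK12} proved that satisfiability is $\NP$-hard for formulas $\phi$ of the following kind. Every clause is all-positive or all-negative. A plane drawing of the incidence graph is given in which the variables lie on a horizontal line, the positive clauses and their edges lie above it, and the negative clauses and their edges lie below it. By repeating literals and drawing parallel edges, we assume that each clause has exactly three edges.

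The drawing divides the two open half-planes into regions. Introduce a variable $b_F$ for each upper region $F$ and a variable $a_F$ for each lower region $F$. We express a constraint $w=u\lor v$ by the sandwiched formula
\[
(\overline u\lor w)\land(\overline v\lor w)\land(u\lor v\lor\overline w),
\]
and $w=u\land v$ by its dual. Either incidence graph can be drawn inside a triangle with corners $u,v,w$.

Consider a positive clause $x\lor y\lor z$. Let $F,F',F''$ be the regions at this clause between the edges to $x$ and $y$, to $y$ and $z$, and to $z$ and $x$, respectively. Using new variables $y',y''$, replace the clause by
\begin{equation}\label{eq:clause}
y=y'\land y'',\quad b_F=x\lor y',\quad b_{F''}=x\lor y',\quad b_{F''}=y''\lor z,\quad b_{F'}=y''\lor z.
\end{equation}
Treat negative clauses dually, exchanging $\land$ with $\lor$ and using the variables $a_F$. Finally, for each original variable $x$, choose an upper region $F$ and a lower region $F'$ touching $x$, and add the clauses $\overline x\lor b_F$ and $\overline{a_{F'}}\lor x$. The resulting formula $\psi$ is sandwiched.

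To see that $\psi$ is planar, draw a hexagon with corners
\[
x=(-3,0),\ b_F=(-2,-2),\ y=(0,-3),\ b_{F'}=(2,-2),\ z=(3,0),\ b_{F''}=(0,3),
\]
and put $y'=(-1,0)$ and $y''=(1,0)$. The five triangles of~\eqref{eq:clause} have disjoint interiors. Substitute a small copy of this hexagon for the clause node, and contract the corners $x,y,z$ along the old edges. Place each region variable inside its region. It can be joined to all its corners and chosen variables by disjoint curves in that region, and we contract the curves that lead to corners.

Now consider a satisfying assignment of $\psi$. By~\eqref{eq:clause}, the variables of the regions on the two sides of an edge are equal. Hence all $b_F$ have a common value $b$, and all $a_F$ have a common value $a$. Every original variable lies between $a$ and $b$. So does every new variable, since $y\le y',y''\le b$ for a positive clause and $a\le y',y''\le y$ for a negative one. The assignment is therefore mixed exactly when $a=0$ and $b=1$.

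For $b=1$, the constraints~\eqref{eq:clause} say that $y=y'\land y''$ and that $x\lor y'$ and $y''\lor z$ hold. Suitable $y',y''$ exist exactly when $x\lor y\lor z$ holds. The dual statement holds for $a=0$. Thus $\psi$ has a mixed satisfying assignment if and only if $\phi$ is satisfiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard} and Theorem~\ref{thm:vcr}(ii)]
Let $\psi$ be a planar sandwiched formula, and let $g=|V(G(\psi))|$. Since $\NP\subseteq\PSPACE$, we can compute an NCL instance, say with $N$ edges, that is a yes-instance exactly when $\psi$ has a mixed satisfying assignment. Choose a polynomially bounded $t\ge4gN$ and let $k=k(t)$. If $k<g$, apply Lemma~\ref{lem:smallk} and pad.

If $k\ge g$, lengthen one variable cycle of $G(\psi)$ to obtain a graph $G$ with $\alpha(G)=k+1\le t$. Two maximum independent sets are now adjacent exactly when they intersect. Let $I$ encode the all-false assignment and $J$ the all-true assignment. A set encoding a mixed assignment meets both $I$ and $J$, so its existence gives a yes-instance. Every set encoding the all-false assignment consists of false vertices and negative literals, and hence is disjoint from every set encoding the all-true assignment. Without a mixed satisfying assignment, we therefore have a no-instance. Padding completes the reduction for \ISR.

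For \VCR, also require $t\ge(g+1)^{1/\eps}$. Each clause contributes at most one to $\beta(G)-\alpha(G)$, so $\beta(G)\le k+1+g\le k+\mu=t$, and we can pad again.
\end{proof}

\subsubsection{Membership in NP}
\thmNP*

For independent sets $A$ and $B$, let $e(A,B)=\sum_{v\in B}|N(v)\cap A|$.

\begin{lemma}\label{lem:far}
If two independent sets $A,B$ of size $t$ have distance more than $t$, then $|A\cap B|<\mu$ and $e(A,B)>2(t-\mu)$.
\end{lemma}
\begin{proof}
Suppose that $B$ contains a set $Y$ of $\mu$ vertices, each with at most one neighbor in $A$. Starting from $A$, occupy the vertices of $Y$ one at a time. The current set stays inside $A\cup Y$. So an unoccupied $y\in Y$ has at most one occupied neighbor, and that neighbor is outside $Y$. Move its token to $y$; if there is no such neighbor, move any token outside $Y$ to $y$. After at most $\mu$ steps the current set contains $Y$ and is adjacent to $B$. The distance is then at most $\mu+1\le t$, a contradiction.

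Hence fewer than $\mu$ vertices of $B$ have at most one neighbor in $A$. These vertices include $A\cap B$, and both inequalities follow.
\end{proof}

The next lemma is a weak form of the classical bounds for spherical codes~\cite{KL78}. We give a proof based on Welch's inequality~\cite{W74}.

\begin{lemma}\label{lem:sphere}
For every $c\ge1$ there is an integer $j$ with the following property. If $n\ge j$ and $z_1,\dots,z_m\in\mathbb R^n$ are unit vectors with pairwise inner products at most $c/\sqrt n$, then $m\le2n^{j+1}$.
\end{lemma}
\begin{proof}
Choose $j\ge c^2$ with $j!\ge3(2c^2)^j$, and let $\delta=c/\sqrt n\le1$. Let $X=\langle z_a,z_b\rangle$ for independent uniform $a,b\in[m]$. Then $\Ex X^{2j+1}=\|\Ex z_a^{\otimes(2j+1)}\|^2\ge0$.

The Gram matrix of the symmetric tensors $z_a^{\otimes j}$ has trace $m$ and rank at most $\binom{n+j-1}{j}\le(2n)^j/j!$. By the Cauchy--Schwarz inequality for its eigenvalues, the sum of its squared entries is at least $m^2j!/(2n)^j$. Thus $\Ex X^{2j}\ge3\delta^{2j}$, and
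\[
\Ex\bigl[X^{2j}(X+\delta)\bigr]\ge3\delta^{2j+1}.
\]
If $a\ne b$, then $X\le\delta$, and so $X^{2j}(X+\delta)\le2\delta^{2j+1}$. If $a=b$, this expression is at most $2$. It follows that $\delta^{2j+1}\le2/m$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Let $G$ have $n$ vertices. If $n\ge3(\Delta+1)t$, then deleting $I\cup J$ and its neighbors leaves at least $(\Delta+1)t$ vertices. These contain an independent set $K$ of size $t$. Single jumps lead from $I$ to $K$ and then to $J$ in $2t$ steps.

Assume that $n<3(\Delta+1)t$. Let $M$ be the adjacency matrix of $G$. Its eigenvalues are at most $\Delta$, so $L=\Delta\cdot\mathrm{Id}-M$ is positive semidefinite. For an independent set $A$ of size $t$, the vector $z_A=L^{1/2}\mathbf 1_A/\sqrt{\Delta t}$ has length one. If $A$ and $B$ have distance more than $t$, Lemma~\ref{lem:far} gives
\[
\langle z_A,z_B\rangle=\frac{\Delta|A\cap B|-e(A,B)}{\Delta t}
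<\frac{(\Delta+2)\mu-2t}{\Delta t}
\le\frac{3C}{\sqrt t}\le\frac{3C\sqrt{3(\Delta+1)}}{\sqrt n}.
\]
By Lemma~\ref{lem:sphere}, a family of solutions at pairwise distance more than $t$ has $n^{O(1)}$ members. By Lemma~\ref{lem:packing}, all finite distances are polynomial.
\end{proof}

\thmChi*
\begin{proof}
Fix a proper $\chi$-coloring. Call a color class \emph{large} if it has at least $t$ vertices, and let $\lambda\chi$ be the number of large classes. Consider a family of solutions at pairwise distance more than $t+2$.

A solution with at least $\mu$ vertices in a large class is adjacent to a $t$-subset of that class. Any two $t$-subsets of one class have distance at most $t$. So at most $\chi$ members of the family are of this kind.

Suppose that $m\ge1$ other members remain, and let $U$ be the union of the classes that are not large. Each remaining member has at least $t-\lambda\chi\mu\ge(1-3\lambda/4)t$ vertices in $U$. Also $|U|\le(1-\lambda)\chi t$, so $\lambda<1$. For independent uniformly random remaining members $A$ and $B$, the Cauchy--Schwarz inequality gives
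\[
\Ex|A\cap B|\ge\sum_{v\in U}\Pr[v\in A]^2\ge\frac{(1-3\lambda/4)^2\,t}{(1-\lambda)\chi}\ge\frac{3t}{4\chi}\ge\mu.
\]
Here we used $(1-\frac34\lambda)^2-\frac34(1-\lambda)=(\frac12-\frac34\lambda)^2$. Distinct members share at most $\mu-1$ vertices, so $\Ex|A\cap B|\le\mu-1+t/m$. Hence $m\le t$, and Lemma~\ref{lem:packing} applies.
\end{proof}

\subsubsection{General graphs}
\thmGeneral*
\begin{proof}
\ISR\ with single jumps is $\XL$-complete when parameterized by the number $d$ of tokens~\cite{BGS21}. Let $(H,I,J)$ be an instance with $V(H)=[n]$. Put $w=d(d+1)+1$, and find the least $t$ with $\mu=\mu(t)\ge(d-1)w$ and $k=k(t)\ge w$. This $t$ depends only on $d$.

For $x\in[n]^d$, $j\ge1$, and $0\le r\le d$, define the integer
\[
y_{j,r}(x)=\sum_{i=1}^dx_i(j-1)^i+\sum_{i=1}^rx_ij^i.
\]
For fixed $r$, the coefficient of $x_i$ is a polynomial in $j$ of degree exactly $i$. If $x\ne x'$, then $y_{j,r}(x)-y_{j,r}(x')$ is therefore a nonzero polynomial in $j$ of degree at most $d$. So $y_{j,r}(x)=y_{j,r}(x')$ holds for fewer than $w$ pairs $(j,r)$. In lexicographic order, these quantities are determined by the equations
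\[
y_{1,0}=0,\qquad y_{j,r}=y_{j,r-1}+j^rx_r\quad(r\ge1),\qquad y_{j+1,0}=y_{j,d}-y_{j,0}.
\]
The first $k-w$ of them take values in $\{0,\dots,Kn\}$, where $K$ is computable from $d$.

Build a graph from the following $t$ cliques:
\begin{itemize}[nosep,topsep=0.4em]
\item for each $i\in[d]$, take $w$ cliques whose vertices are the possible values of $x_i$;
\item for each of the first $k-w$ equations, take a clique whose vertices are the solutions of that equation, which has at most three unknowns, within the stated ranges;
\item take $\mu-(d-1)w$ isolated vertices.
\end{itemize}
Join two vertices if they give different values to the same unknown. Join them also if they assign equal or adjacent vertices of $H$ to $x_i$ and $x_{i'}$ for some $i\ne i'$. The graph has at most $t(Kn+1)^3$ vertices.

Independent sets of size $t$ correspond bijectively to ordered independent $d$-tuples $x$ of $H$. If two distinct tuples agree in $s$ coordinates, their sets share $\mu-(d-1-s)w+s'$ vertices for some $0\le s'<w$. The sets are thus adjacent under $\kTJ$ exactly when $s=d-1$.

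Fix an ordering of $I$, guess an ordering of $J$, and run the assumed $\NP$ algorithm on the corresponding two sets. This decides $(H,I,J)$ in nondeterministic time $f(d)n^{O(1)}$.
\end{proof}

\subsection{VCR}
\thmVCR*

Part (ii) was proved above, and part (iii) is proved in Section~\ref{sec:large}. Part (i) uses the familiar fact that vertex covers are closed under majority.

\begin{proof}[Proof of Theorem~\ref{thm:vcr}(i)]
We have $k\ge t/2$. Let $\mathcal A$ be the graph whose nodes are the vertex covers of size \emph{at most} $t$, with $X$ and $Y$ adjacent if $|X\cup Y|\le t+k$. Every reconfiguration sequence is a walk in $\mathcal A$.

Conversely, adjacent nodes $X,Y$ lie in a common set of size $\max\{t,|X\cup Y|\}\le t+k$. Inside this set they have $t$-element supersets, and these are adjacent under $\kTJ$. Any two $t$-element supersets of one cover are joined by at most $t$ single jumps. It therefore suffices to bound the finite distances in $\mathcal A$.

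Call a node a \emph{local minimum} if it has no neighbor of smaller size. Let $\mathcal F$ be a family of $m\ge1$ pairwise nonadjacent local minima. We claim that $m\le2t$.

For $X,Y,Z\in\mathcal F$, let $M(X,Y,Z)$ be the set of vertices that lie in at least two of them. This is a vertex cover. If $X,Y,Z$ are distinct, then $|Y\cap Z|<2t-(t+k)\le k$, and so
\[
|X\cup M(X,Y,Z)|\le|X|+|Y\cap Z|\le t+k.
\]
Local minimality gives $|M(X,Y,Z)|\ge|X|$. Now choose $X,Y,Z$ independently and uniformly from $\mathcal F$. Conditioned on a repetition among them, both $X$ and $M(X,Y,Z)$ are uniform on $\mathcal F$. Hence $\Ex|M(X,Y,Z)|\ge\Ex|X|$. With $\rho_v=\Pr[v\in X]$, this reads $\sum_v(3\rho_v^2-2\rho_v^3-\rho_v)\ge0$. The identity
\[
2\rho^2-\rho=2(3\rho^2-2\rho^3-\rho)+\rho(2\rho-1)^2
\]
then yields $\sum_v\rho_v^2\ge\frac12\sum_v\rho_v$. Therefore
\[
\Bigl(1-\frac1m\Bigr)(t+k+1)\le\Ex|X\cup Y|=\sum_v(2\rho_v-\rho_v^2)\le\frac{3t}{2}\le t+k,
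\]
and $m\le t+k+1\le2t$, as claimed.

Every node is within distance $t$ of a local minimum. So at most $2t$ nodes can have pairwise distance more than $2t+1$, and Lemma~\ref{lem:packing} finishes the proof.
\end{proof}

\section{PSPACE-completeness When the Guaranteed Value Is Large}\label{sec:large}
\thmPSPACE*

In this section $\Delta\ge2$ is fixed and $\theta=2/(\Delta+2)$. The case $\Delta=2$ will give the result for \VCR. Implied constants may depend on $\Delta$ and $\eps$.

\subsection{Gadgets}
Our gadget, called a \emph{wire}, has a constant number of intended states. A constant number of vertices select the state, and two random states share a $\theta$-fraction of their tokens on average.

\begin{lemma}\label{lem:wire}
There is a constant $q$ such that, for every positive multiple $\ell$ of $4$, one can construct in time polynomial in $\ell$ a graph $W$ of maximum degree $\Delta$ with $\alpha(W)=\ell$, a set $P\subseteq V(W)$ of \emph{ports}, and a list $A_1,\dots,A_q$ of maximum independent sets, possibly with repetitions, such that:
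\begin{enumerate}[label=\textup{(\alph*)},nosep,topsep=0.4em]
\item $|P|=O(1)$, and every port has degree at most $\Delta-1$;
\item every vertex belongs to exactly $\theta q$ members of the list;
\item $A_i$ is the only maximum independent set $X$ with $X\cap P\subseteq A_i$;
\item if $\Delta\le4$, then $W$ has a plane drawing with all ports on the outer face, and if $\Delta$ is even, then $W$ is $(\Delta/2+1)$-colorable.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Even degree.} Let $\Delta=2r$. Take cliques $\{(i,0),\dots,(i,r)\}$ for $i\in[\ell]$, and join $(i,j)$ to $(i+1,j')$ whenever $j'<j$. This is the $r$-th power of a path. It has maximum degree $2r$, is $(r+1)$-colorable, and is outerplanar for $r\le2$.

Its maximum independent sets are the sets $\{(i,j_i):i\in[\ell]\}$ with $j_1\le\dots\le j_\ell$. The list consists of the $q=r+1$ constant sequences, which gives (b). The ports are the vertices $(1,j)$ with $j<r$ and $(\ell,j)$ with $j>0$, and they satisfy (a). If every port in a maximum independent set has second coordinate $j$, then $j_1\in\{j,r\}$ and $j_\ell\in\{0,j\}$. So $j\le j_1\le j_\ell\le j$, which proves (c).

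\medskip\noindent
\textbf{Odd degree.} Let $\Delta=2r+3$ with $r\ge0$. Let $H$ be the infinite cubic graph with vertices $u_i,v_i$ and edges
\[
u_iv_i,\qquad u_iu_{i+1},\qquad v_iv_{i+2}\qquad(i\in\mathbb Z).
\]
This is the infinite version of the generalized Petersen graph $P(n,2)$, whose independence number is known to be $\lfloor4n/5\rfloor$~\cite{BHM09}. We need a uniqueness statement, so we argue directly.

Call $\{u_i,v_i\}$ the $i$-th \emph{column}. Record an independent set as a word with one letter per column, namely $u$, $v$, or a blank $\circ$. Independence means that no two letters $u$ are at distance one and no two letters $v$ are at distance two. In a run without blanks, an interior letter cannot be $u$, since both its neighbors would be $v$. All interior letters are thus $v$, and there are at most two of them. Consequently,
\begin{equation}\label{eq:run}
\text{a run without blanks has length at most $4$, and the only one of length $4$ is $uvvu$.}
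\end{equation}
For $b\in\{0,\dots,4\}$, let $B_b$ be the independent set whose word repeats $\circ\,uvvu$, with blanks in the columns congruent to $b$ modulo $5$. Each vertex lies in exactly two of these five sets. Moreover, each vertex outside $B_0$ has exactly two neighbors in $B_0$. Indeed, modulo $5$ we have $B_0=\{u_1,v_2,v_3,u_4\}$, and these neighbors are
\[
u_0:u_4,u_1;\quad u_2:u_1,v_2;\quad u_3:u_4,v_3;\quad v_0:v_3,v_2;\quad v_1:u_1,v_3;\quad v_4:u_4,v_2.
\]

For $w\in B_0$, let $w^+$ be its translate by five columns to the right. Form $H_r$ by replacing each $w\in B_0$ with a clique of copies $w^0,\dots,w^r$, each adjacent to the three neighbors of $w$, and joining $w^j$ to $(w^+)^{j'}$ whenever $j'<j$. A copy $w^j$ has degree $3+r+j+(r-j)=\Delta$. Every other vertex has degree $2(r+1)+1=\Delta$. Replacing each $w\in B_b\cap B_0$ by $w^j$ turns $B_b$ into an independent set $B_{b,j}$ of $H_r$.

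Let $W$ be the subgraph of $H_r$ induced by columns $1,\dots,5\ell/4$, and let $P$ consist of its vertices that have a neighbor outside $W$. Then (a) holds. Forgetting superscripts maps an independent set of $H_r$ injectively onto an independent set of $H$. So~\eqref{eq:run} gives $\alpha(W)\le\ell$, and every $B_{b,j}\cap V(W)$ attains this bound.

Put $B_{b,j}\cap V(W)$ into the list once if $b\ne0$, and $2r+1$ times if $b=0$. Then $q=(r+1)(2r+5)$. A vertex of $W$ that is not a copy lies in $2(r+1)$ members, and a copy lies in $(2r+1)+1$ members. Both numbers equal $\theta q$, which proves (b).

For (c), let $X$ be a maximum independent set of $W$ with $X\cap P\subseteq B_{b,j}$. Then $\widehat X=X\cup(B_{b,j}\setminus V(W))$ is independent in $H_r$. Its word agrees with that of $B_b$ outside $W$ and has equally many blanks inside $W$. Consider the stretch from the last blank before $W$ to the first blank after $W$. Both words divide it into the same number of gaps. Those of $B_b$ have length $5$, and those of $\widehat X$ have length at most $5$ by~\eqref{eq:run}. So the blanks coincide, and by~\eqref{eq:run} the words coincide. For $w\in B_b\cap B_0$, the superscripts that $\widehat X$ uses along $\dots,w,w^+,\dots$ are nondecreasing. They equal $j$ on both sides of $W$, and hence everywhere. Thus $\widehat X=B_{b,j}$.

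Finally, for $r=0$, place $u_i$ at $(i,0)$ and $v_i$ at $(i,(-1)^i)$. This is a plane drawing in which the ports are the ends of three horizontal paths, so (d) holds.
\end{proof}

We next need a code in which the symbols of any two codewords look independent. Let $p>\max\{N+1,q\}$ be prime. Divide $\Fp=\{0,\dots,p-1\}$ into intervals $U_1,\dots,U_q$ whose sizes differ by at most one. For $x\in\{0,1\}^N$, let
\[
f_x(z)=z^{N+1}+\sum_{i=1}^Nx_iz^i\in\Fp[z].
\]
For $a\in\Fp$, let $h_a(x)\in[q]$ be the index of the interval that contains $f_x(a)$.

\begin{lemma}\label{lem:code}
For all distinct $x,x'\in\{0,1\}^N$,
\[
\sum_{a\in\Fp}\bigl|A_{h_a(x)}\setminus A_{h_a(x')}\bigr|=(1-\theta)p\ell+O\bigl(\ell N\sqrt p\,\log^2p\bigr).
\]
\end{lemma}
\begin{proof}
Weil's bound~\cite{W48} states that $|\sum_{a\in\Fp}e^{2\pi\mathrm{i}f(a)/p}|\le(d-1)\sqrt p$ for every $f\in\Fp[z]$ of degree $d$ with $1\le d<p$. For $(\sigma,\tau)\in\Fp^2\setminus\{(0,0)\}$, the polynomial $\sigma f_x+\tau f_{x'}$ is nonconstant. Indeed, it has degree $N+1$ if $\sigma+\tau\ne0$, and otherwise it is a nonzero multiple of $f_x-f_{x'}$. Its exponential sum thus has absolute value at most $N\sqrt p$.

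The normalized Fourier coefficients of the indicator function of an interval have absolute sum $O(\log p)$, by the formula for a geometric series. Expanding the indicators of $U_i$ and $U_j$ gives
\[
\bigl|\{a:h_a(x)=i,\ h_a(x')=j\}\bigr|=\frac{|U_i||U_j|}{p}+O(N\sqrt p\,\log^2p)=\frac p{q^2}+O(N\sqrt p\,\log^2p).
\]
Lemma~\ref{lem:wire}(b) gives $\sum_{i,j}|A_i\setminus A_j|=(1-\theta)q^2\ell$, and the claim follows.
\end{proof}

\subsection{Reduction}
Take an NCL instance with $N\ge2$ edges. Write its orientations as strings in $\{0,1\}^N$, and let $x_{\mathrm{ini}}$ and $x_{\mathrm{tar}}$ be the given configurations. A pair $(x,y)$ is \emph{legal} if $x$ and $y$ are configurations that differ in at most one position. Two legal pairs are \emph{neighbors} if they have the same first component or the same second component.

The NCL instance is a yes-instance exactly when a chain of neighbors joins $(x_{\mathrm{ini}},x_{\mathrm{ini}})$ to $(x_{\mathrm{tar}},x_{\mathrm{tar}})$. In one direction, a move from $x$ to $y$ gives the chain $(x,x),(x,y),(y,y)$. In the other, all configurations that appear in a chain are reachable from each other.

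Given $p$ and $\ell$, to be chosen below, we construct a graph $G$ in three steps.

\medskip\noindent\textbf{The formula.}
For each $a\in\Fp$, create a \emph{block} with two wires $W_a$ and $W'_a$, its own copy of the $2N$ variables $(x,y)$, and a \emph{control variable} $c_w$ for each port $w$ of the two wires. Consider the following conditions:
\begin{itemize}[nosep,topsep=0.4em]
\item $(x,y)$ is legal;
\item for each port $w$ of $W_a$, the variable $c_w$ is true exactly when $w\in A_{h_a(x)}$;
\item for each port $w$ of $W'_a$, the variable $c_w$ is true exactly when $w\in A_{h_a(y)}$.
\end{itemize}
A circuit of size $(N\log p)^{O(1)}$ checks them, since there are $O(1)$ ports. Express this circuit as a formula with one auxiliary variable per gate. For $a=0,\dots,p-2$, add two-literal clauses that equate the copies of $(x,y)$ in blocks $a$ and $a+1$.

\medskip\noindent\textbf{Removing crossings.}
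Extend the incidence graph by one node per wire, adjacent to the control variables of that wire. Place the nodes of block $a$ in general position in the strip $(a,a+1)\times\mathbb R$, and draw the edges straight. Each edge stays within two consecutive strips, so there are only $p(N\log p)^{O(1)}$ crossings. If $\Delta\le4$, reorder the edges near each wire node to match the cyclic order of its ports. This costs $O(1)$ further crossings per wire.

Lichtenstein~\cite{L82} constructed a fixed planar formula with four variables $z_1,z_2,z_3,z_4$ in this order on the outer face, such that an assignment to them extends to a satisfying assignment exactly when $z_1=z_3$ and $z_2=z_4$. Insert a copy at every crossing. Each edge has a variable at exactly one end. Carry the value of this variable along the edge by equalities, each written as two clauses, that link it to the first crossover and link consecutive crossovers. The last copy replaces the variable at the other end of the edge.

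The resulting formula $\psi$ has size $p(N\log p)^{O(1)}$ and imposes the same conditions on $(x,y)$ and the control variables. Its incidence graph, including the wire nodes, is planar.

\medskip\noindent\textbf{The graph.}
Build $G(\psi)$, reserving one pair on the cycle of each control variable $c_w$ for its edge to the wire node. Add the $2p$ wires, and join each port $w$ to the false vertex of the reserved pair of $c_w$. This is the graph $G$. Its subgraph $G(\psi)$ has $p(N\log p)^{O(1)}$ vertices.

By Lemma~\ref{lem:wire}, $G$ has maximum degree $\max\{\Delta,3\}$ and is planar if $\Delta\le4$. For even $\Delta\ge4$, it is also $(\Delta/2+1)$-colorable. To see this, note that every pair on a variable cycle contains a vertex of degree $2$. Delete these vertices, then their partners, and then the clause vertices. Each has degree at most $2$ when it is deleted, so a coloring of the wires extends greedily in the reverse order.

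\subsection{Correctness}
\begin{lemma}\label{lem:structure}
The maximum independent sets of $G$ are exactly the sets obtained as follows. Take a maximum independent set of $G(\psi)$, let $(x,y)$ be the legal pair that it encodes, and add $A_{h_a(x)}$ in $W_a$ and $A_{h_a(y)}$ in $W'_a$ for every $a\in\Fp$. Every legal pair occurs in this way.
\end{lemma}
\begin{proof}
Every legal pair extends to a satisfying assignment of $\psi$. Each set described is independent, because a port $w$ is occupied only if $c_w$ is true. Its size is $\alpha(G(\psi))+2p\ell$, which is also an upper bound on $\alpha(G)$.

Hence every maximum independent set of $G$ is maximum on $G(\psi)$ and on each wire. It encodes a legal pair $(x,y)$, and it avoids every port $w$ for which $c_w$ is false. Lemma~\ref{lem:wire}(c) then determines its restriction to each wire.
\end{proof}

Let $I$ and $J$ be maximum independent sets that encode $(x_{\mathrm{ini}},x_{\mathrm{ini}})$ and $(x_{\mathrm{tar}},x_{\mathrm{tar}})$. They can be computed by evaluating the circuits and the crossovers.

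\begin{lemma}\label{lem:largek}
For every rational $\gamma\in(2/3,1)$ there is an integer $c$ with the following property. If $k\ge N^c$, then $p$ and $\ell$ can be chosen so that $(G,I,J)$ is constructible in time polynomial in $k$, is equivalent under $\kTJ$ to the NCL instance, and satisfies
\[
\alpha(G)\le\frac{k+5\lceil k^\gamma\rceil}{1-\theta}.
\]
For $\Delta=2$, the same bound holds for $\beta(G)$.
\end{lemma}
\begin{proof}
Let $R=\lceil k^\gamma\rceil$. Choose a prime $p$ with $k^{2/3}\le p\le3k^{2/3}$, and let $\ell$ be the least multiple of $4$ with $2(1-\theta)p\ell\ge k+3R$. Then $\ell=O(k^{1/3})$.

The number $8p$, the order of $G(\psi)$, and the error term in Lemma~\ref{lem:code} are all at most $k^{2/3}(N\log k)^{O(1)}$. Since $2\le N\le k^{1/c}$, a sufficiently large $c$ makes each of them at most $R$. It also ensures that $p>\max\{N+1,q\}$ and $8R\le k$. In particular,
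\[
k+3R\le2(1-\theta)p\ell\le k+4R.
\]

Let $X$ and $X'$ be maximum independent sets, and apply Lemmas~\ref{lem:code} and~\ref{lem:structure}. If their legal pairs differ in both components, then the wires alone give
\[
|X\setminus X'|\ge2(1-\theta)p\ell-2R>k.
\]
If the pairs share a component, then $X$ and $X'$ agree on the $p$ wires of that component. Even if every token of $G(\psi)$ moves, we have
\[
|X\setminus X'|\le(1-\theta)p\ell+R+R\le\frac k2+4R\le k.
\]
Thus $X$ and $X'$ are adjacent under $\kTJ$ exactly when their legal pairs are neighbors. This proves the equivalence.

Finally, $\alpha(G)\le2p\ell+R\le(k+5R)/(1-\theta)$. For $\Delta=2$ each wire has $2\ell$ vertices, so $\beta(G)\le2p\ell+R$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pspace} and Theorem~\ref{thm:vcr}(iii)]
Choose a rational $\gamma$ with $2/3<\gamma<\min\{1,2/3+\eps\}$, and let $c$ be given by Lemma~\ref{lem:largek}. For an NCL instance with $N$ edges, put $t=\max\{t_0,4N^{c+1}\}$, where $t_0$ is a sufficiently large constant, and compute $k=k(t)$.

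If $k<N^c$, Lemma~\ref{lem:smallk} gives an equivalent tight instance with at most $t$ vertices. Otherwise, apply Lemma~\ref{lem:largek}. The hypothesis on $\mu$ gives $k\le(1-\theta)t-t^{2/3+\eps}$, so
\[
\alpha(G)\le\frac{(1-\theta)t-t^{2/3+\eps}+5\lceil t^\gamma\rceil}{1-\theta}\le t.
\]
In both cases we pad to exactly $t$ tokens, which preserves the degree bound, planarity, and colorability. This proves Theorem~\ref{thm:pspace}.

For \VCR, use $\Delta=2$, so that $\theta=1/2$. The graph is then planar and has maximum degree $3$, and the same argument applies with $\beta$ in place of $\alpha$.
\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}
On graphs of maximum degree $\Delta$, \ISR\ passes from $\PSPACE$-complete to $\NP$-complete when a fraction $\Delta/(\Delta+2)$ of the tokens may jump at once. For \VCR\ the corresponding fraction is $1/2$.

Three questions remain open.
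(1)~What is the complexity of \ISR\ when $\mu-2t/(\Delta+2)$ lies between $\omega(t^{1/2})$ and $t^{2/3+o(1)}$?
(2)~Where is the transition for $\chi$-colorable graphs with $\chi\ge3$? Our bounds on $\mu/t$ are $3/(4\chi)$ and $1/\chi$.
(3)~Where is it for planar graphs of maximum degree at least $5$? Without a degree bound, our bounds on $\mu/t$ are $3/16$ and $1/3$.

\end{document}
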